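\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\dt}{\partial_t}
\newcommand{\dz}{\partial_z}
\newcommand{\iz}{\partial_z^{-1}}
\newcommand{\nh}{\nabla_h}
\newcommand{\dvh}{\operatorname{div}_h}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\se}{\mathsf e_\lambda}
\newcommand{\sd}{\mathsf d_\lambda}
\newcommand{\fm}{\mathfrak m_\lambda}
\newcommand{\fn}{\mathfrak n_\lambda}
\newcommand{\ddt}{\frac{d}{dt}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{The hydrostatic approximation of viscous compressible flows with large vertical acoustic waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
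We study the limit of small aspect ratio $\eps$ for viscous isothermal compressible flows whose initial data lie at distance $\eps^\alpha$ from hydrostatic balance. Liu and Titi justified this limit for $\alpha=1$, where the rescaled vertical velocity is bounded. For sufficiently smooth data we justify it for every $\alpha>1/2$, on any time interval on which the compressible primitive equations have a smooth solution. The vertical velocity is then of size $\eps^{\alpha-1}$, and the acoustic waves steepen into viscous shocks. The error is $O(\eps^\alpha)$ in $L^2$ and, up to an arbitrarily small loss, $O(\eps^{2\alpha-1})$ in $C^1$. Both exponents are optimal, and convergence in $C^1$ fails for $\alpha\le 1/2$.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Hydrostatic approximation and vertical acoustic waves}

Large-scale models of the atmosphere assume hydrostatic balance because the vertical scale is much smaller than the horizontal one. A compressible fluid that starts out of balance responds with fast vertical sound waves. We ask how large these waves can be if the hydrostatic model is to remain accurate.

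We use the isothermal system with eddy viscosity studied by Liu and Titi \cite{LT}. Let $\eps$ be the aspect ratio, $\sigma$ the logarithm of the density, $v$ the horizontal velocity, and $\eps w$ the vertical velocity. After rescaling the vertical variable $z$, the equations are
\begin{equation}\label{CF}
\begin{cases}
D\sigma+\dvh v+\dz w=0,\\
Dv+\nh\sigma=\Delta v,\\
Dw+\eps^{-2}\dz\sigma=\Delta w,
\end{cases}
\qquad D:=\dt+v\cdot\nh+w\dz ,
\end{equation}
on $\mathbb T^3=(\mathbb R/2\mathbb Z)^3$. We always assume that
\begin{equation}\tag{SYM}\label{SYM}
\sigma,\ v\ \text{ are even in } z,\qquad w\ \text{ is odd in } z.
\end{equation}
This encodes impermeable, stress-free walls at $z=0,1$. As $\eps\to0$ one formally obtains the compressible primitive equations, with the same symmetry:
\begin{equation}\label{CPE}
\begin{cases}
\dt\sigma_p+v_p\cdot\nh\sigma_p+\dvh v_p+\dz w_p=0,\\
\dt v_p+v_p\cdot\nh v_p+w_p\dz v_p+\nh\sigma_p=\Delta v_p,\\
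\dz\sigma_p=0.
\end{cases}
\end{equation}

\bigskip

We first review earlier work. For incompressible fluids the hydrostatic limit was justified in \cite{AG,LiTiti}. The compressible primitive equations are derived formally in \cite{ENS}, and their strong solutions are studied in \cite{LT21,HIRZ}. The compressible limit in \cite{GNT} assumes a density independent of $z$, which excludes vertical sound waves.

The closest result is \cite[Theorem 1]{LT}. It assumes that
\begin{equation}\label{LTE}
E:=\|\sigma\|_{H^4}+\|v,\eps w\|_{H^3}+\|\dt\sigma,\nh\sigma,\eps^{-1}\dz\sigma,w,\dz w\|_{H^2}
\end{equation}
is bounded at $t=0$, uniformly in $\eps$. It shows that, on an interval $[0,T^*]$ independent of $\eps$, the quantity $E$ stays bounded and $(v,\dt v)$ is bounded in $L^2(0,T^*;H^4\times H^2)$. The solutions converge to a solution of \eqref{CPE} with $(\sigma_p,v_p)\in L^\infty(0,T^*;H^4\times H^3)$. The rate $O(\eps)$ for $(\sigma,v)$ is proved in \cite[Theorem 2]{LT} under a further initial bound $E_1(0)\lesssim1$. That bound includes $\dt w$ in $L^2$, so it removes the leading acoustic waves. Recently Lin and Liu \cite{LinLiu} treated the combined hydrostatic and low Mach number limit with weak stratification. Their estimates also require $w$ to be bounded uniformly in $\eps$.

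The energy variables of \eqref{CF} are $(\sigma,v,\eps w)$. In these variables, a bound on \eqref{LTE} means that the initial imbalance $(\dz\sigma,\eps w)$ is $O(\eps)$. We allow it to be $O(\eps^\alpha)$ for any $\alpha>1/2$, and we show that $1/2$ is the exact threshold for convergence in $C^1$.

\bigskip

To see the difficulty, put $R=\eps^{\alpha-1}$, which is the size of $w$. In a frame moving with the sound speed $1/\eps$, an acoustic wave approximately solves the Burgers equation
\[
\dt p+\tfrac12p\,\dz p=\tfrac12\Delta p .
\]
Its Reynolds number is $R$. For $\alpha<1$ it forms, in time $1/R$, fronts of width $1/R$ and slope $R^2$. A direct energy estimate then loses a factor $e^{CR}$. Uniform bounds in $H^3$ are in fact false for $\alpha<2/3$ (Remark \ref{rmk:H3}). Across a front, $\dz\sigma$ has size $\eps R^2=\eps^{2\alpha-1}$, which explains the threshold.

Our proof has three parts. First, we use the normalized mass below a point as its vertical coordinate. This removes the large transport $w\dz$ from the horizontal dynamics, which becomes \eqref{CPE} with an error of size about $\eps R^2$. Second, a frequency-localized energy estimate shows that frequencies above a cutoff slightly below $\eps^{-1/2}$ are negligible. Third, averaging over one acoustic period gives a viscous Hamilton--Jacobi equation for the acoustic potential, with a small relative error. Comparing with exact solutions, over a different time span at each length scale, bounds $w$ by $O(R)$.

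Several ingredients are classical. Mass coordinates for nonhydrostatic flows were used in meteorology by Laprise \cite{Laprise}. The cross term in our energy is Kawashima's \cite{Kaw}, used on dyadic blocks as in Danchin \cite{Danchin}. Filtering and averaging follow Schochet \cite{Schochet}, and the Burgers approximation is that of weakly nonlinear geometric optics \cite{DM}. Lemma \ref{lem:HJ} combines Oleinik's one-sided estimate \cite{Ol} with the usual telescoping argument for Zygmund functions. The lower bound uses a Riccati inequality, in the spirit of Lax \cite{Lax}.

\bigskip

Sections \ref{sec:prelim} and \ref{sec:thms} contain the notation and the theorems. The uniform estimates are proved in section \ref{sec:uniform}, and the convergence in section \ref{sec:conv}. Section \ref{sec:rates} treats the rates in $L^2$ and the optimality of the exponents.

\subsection{Preliminaries}\label{sec:prelim}

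We write $x=(x_h,z)$, $\|\cdot\|=\|\cdot\|_{L^2}$ and $\|\cdot\|_\infty=\|\cdot\|_{L^\infty}$. The vertical mean of $f$ is $\ov f$, and $\widetilde f=f-\ov f$. We denote by $\iz f$ the vertical primitive of $\widetilde f$ with zero vertical mean. This operator is bounded on Lebesgue, Sobolev and H\"older spaces, and it reverses parity in $z$. The first equation of \eqref{CPE} is equivalent to
\begin{equation}\label{CPE2}
\dt\sigma_p+\ov{v_p}\cdot\nh\sigma_p+\dvh\ov{v_p}=0,\qquad
w_p=-\iz(\dvh v_p+v_p\cdot\nh\sigma_p).
\end{equation}

Let $S_K$ be the Fourier multiplier $\vartheta(|\xi|/K)$, where $\vartheta$ is smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For dyadic $\lambda$ put $f_1=S_1f$ and $f_\lambda=(S_\lambda-S_{\lambda/2})f$ for $\lambda\geq2$. Put also $|f|_\lambda=\sum_{\lambda'\ge\lambda/16}\|f_{\lambda'}\|$. We use the following standard facts; see \cite[Chapter 2]{BCD}.

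For $0<\theta<1$ one has $\|f\|_{C^{k+\theta}}\simeq\sup_\lambda\lambda^{k+\theta}\|f_\lambda\|_\infty$. For $\lambda\ge2$ one has $\|e^{t\Delta}f_\lambda\|_\infty\lesssim e^{-ct\lambda^2}\|f_\lambda\|_\infty$. Splitting $f=S_{\lambda/16}f+(1-S_{\lambda/16})f$ gives, for large $\lambda$,
\begin{align}
\|(fg)_\lambda\|&\lesssim\|f\|_\infty|g|_\lambda+\|g\|_\infty|f|_\lambda,\label{prod}\\
\|(fg)_\lambda-fg_\lambda\|&\lesssim\lambda^{-1}\|\nabla f\|_\infty|g|_\lambda+\|g\|_\infty|f|_\lambda.\label{comm}
\end{align}
If a positive weight satisfies $2\le\varpi_{2\lambda}/\varpi_\lambda\le2^{N+1}$, then
\begin{equation}\label{weights}
\begin{aligned}
\sum\varpi_\lambda^2|f|_\lambda^2&\lesssim\sum\varpi_\lambda^2\|f_\lambda\|^2,\\
\sum\varpi_\lambda^2\|(e^f-1-f)_\lambda\|^2&\lesssim\|f\|_\infty^2\sum\varpi_\lambda^2\|f_\lambda\|^2\qquad(\|f\|_\infty\le1).
\end{aligned}
\end{equation}
The first is Schur's test. The second follows by Schur's test from Meyer's linearization, which bounds $\|(e^f-1-f)_\lambda\|$ by $C\|f\|_\infty\sum_{\lambda'}\min\{1,(\lambda'/\lambda)^{N+2}\}\|f_{\lambda'}\|$.

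For fixed $\eps$, system \eqref{CF} is symmetric hyperbolic--parabolic. Hence, for $N\ge4$, data in $H^N$ give a unique local solution in $C_tH^N$ with $(v,w)\in L^2_tH^{N+1}$. It can be continued as long as its $H^N$ norm stays bounded \cite{Kaw}. Uniqueness preserves \eqref{SYM}.

\subsection{Main theorems}\label{sec:thms}

\begin{thm}[Hydrostatic approximation]\label{thm:main}
Let $\alpha\in(\frac12,1]$ and $\kappa\in(0,2\alpha-1)$. There is an integer $N=N(\alpha,\kappa)$ such that, for all $B,T>0$, the following holds with constants $\eps_0,C>0$ depending only on $\alpha,\kappa,B,T$.

Let $0<\eps\le\eps_0$, let $(\sigma_p,v_p,w_p)$ solve \eqref{CPE} on $[0,T]$, and let the data $(\sigma_0,v_0,w_0)$ satisfy \eqref{SYM}. Assume that
\begin{equation}\label{data}
\sup_{[0,T]}\|\sigma_p,v_p\|_{H^N}\le B,\qquad
\|\sigma_0-\sigma_p(0),\,v_0-v_p(0),\,\eps w_0\|_{H^N}\le B\eps^\alpha .
\end{equation}
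Then \eqref{CF} has a unique solution in $C([0,T];H^N)$ with these data. For all $t\le T$,
\begin{equation}\label{C1rate}
\|\sigma-\sigma_p,\eps w\|_{C^1}+\|v-v_p\|_{C^2}+\Big\|\int_0^t(w-w_p)\,d\tau\Big\|_\infty\le C\eps^{2\alpha-1-\kappa}.
\end{equation}
If $\alpha<1$, there is also $\theta=\theta(\alpha,\kappa)>0$ such that
\begin{equation}\label{decay}
\|\eps^{-1}\widetilde\sigma(t),\,w(t)\|_\infty\le\frac{C}{t+\eps^{1-\alpha}}+C\eps^{\alpha-1+\theta/3}.
\end{equation}
\end{thm}

The second theorem gives the rates in $L^2$. Its part (ii) removes the hypothesis on $E_1$ from the rate for $(\sigma,v)$ in \cite[Theorem 2]{LT}, at the regularity used there.

\begin{thm}[Rates of convergence]\label{thm:rate}
{\rm(i)} In the setting of Theorem \ref{thm:main},
\[
\|\sigma-\sigma_p,\,v-v_p,\,\eps w\|_{L^\infty(0,T;L^2)}+\|v-v_p\|_{L^2(0,T;H^1)}\le C\eps^\alpha .
\]
{\rm(ii)} Suppose only that $E(0)$ in \eqref{LTE} is uniformly bounded. Let $T^*$, the solutions and their limit be those of \cite[Theorem 1]{LT}. Then
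\begin{multline*}
\|\sigma-\sigma_p,\,v-v_p\|_{L^\infty(0,T^*;L^2)}+\|v-v_p\|_{L^2(0,T^*;H^1)}\\
\le C\eps+C\|\sigma_0-\sigma_p(0),\,v_0-v_p(0)\|.
\end{multline*}
\end{thm}

\begin{thm}[Optimality]\label{thm:sharp}
There are absolute constants $c,C_*>0$ with the following property. Let $\eps\in(0,1)$ and $R>0$. If the solution of \eqref{CF} with data $(0,0,R\sin\pi z)$ is smooth on $[0,C_*/R]$, then
\[
\sup_{0\le t\le C_*/R}\|\dz\sigma,\eps\dz w\|_\infty\ge c\min\{1,\eps R^2\}.
\]
\end{thm}

\begin{proof}[Proofs of the theorems]
The existence in Theorem \ref{thm:main} is proved in section \ref{sec:summary}, and its estimates in section \ref{sec:conv}. Theorem \ref{thm:rate} is proved in section \ref{sec:L2}, and Theorem \ref{thm:sharp} in section \ref{sec:sharp}.
\end{proof}

\begin{rmk}
The constants in Theorem \ref{thm:main} depend on the limit solution only through $B$ and $T$. Suppose that $(\sigma_0,v_0)$ is bounded in $H^N$ and $\|\dz\sigma_0,\eps w_0\|_{H^N}\lesssim\eps^\alpha$. One may then use the solution of \eqref{CPE} with data $(\ov{\sigma_0},v_0)$. By \eqref{CPE2}, that system couples a transport equation to a heat equation whose nonlinearity maps $H^N$ to $H^{N-1}$. The usual iteration solves it on an interval depending only on the $H^N$ norm; compare \cite{LT21}. Thus such data have an existence time independent of $\eps$.
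\end{rmk}

\begin{rmk}\label{rmk:H3}
Take $R=\eps^{\alpha-1}$ in Theorem \ref{thm:sharp}, with $\alpha<1$. These data satisfy \eqref{data} with the zero limit solution. For $\alpha>1/2$ they show that the exponent $2\alpha-1$ in \eqref{C1rate} cannot be increased, and they attain the rate in Theorem \ref{thm:rate}(i) at $t=0$. For $\alpha\le1/2$ they show that uniform convergence in $C^1$ fails. For $1/2<\alpha<1$, the one-dimensional inequality $\|\dz f\|_\infty^2\lesssim\|f\|\,\|f\|_{H^3}$ and Theorems \ref{thm:rate} and \ref{thm:sharp} give
\[
\sup_t\|\sigma,\eps w\|_{H^3}\gtrsim\eps^{3\alpha-2}.
\]
So for $1/2<\alpha<2/3$ the hydrostatic limit holds although these $H^3$ norms diverge.
\end{rmk}

\begin{rmk}
We do not decide whether, for $\alpha\le1/2$, solutions exist for a uniform time and converge in a norm weaker than $C^1$. Also, Theorem \ref{thm:main} needs more derivatives on the data than \cite{LT} does, and our $N$ tends to infinity as $\alpha\downarrow1/2$.
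\end{rmk}

\section{Uniform-in-$\eps$ estimates}\label{sec:uniform}

Let $\beta=1-\alpha$ if $\alpha<1$, and $\beta=\kappa/4$ if $\alpha=1$. Fix $\theta=\frac1{10}\min\{\beta,\frac12-\beta,\kappa\}$ and an integer $N\ge10/\theta$. Set
\[
R=\eps^{-\beta},\qquad L=\eps^{-\theta}R^2,\qquad \eta=\eps L,\qquad K=\eps^{\theta-1/2},\qquad K_0=\eps^\theta K .
\]
Then $\eps^\alpha\le\eps R\le\eta\le\eps^{2\alpha-1-\kappa}$, and
\begin{equation}\label{param}
K^2\eta=\eps^\theta R^2,\qquad K\eta\le\eps^{1/2}L\le\eps^\theta R,\qquad (RL)^{1/2}+\eps R^3\lesssim\eps^\theta R^2 .
\end{equation}
Implicit constants depend only on $\alpha,\kappa,B,T$, and $\eps$ is small in terms of these.

\subsection{The mass coordinate and the a priori assumptions}\label{sec:mass}

Put $U=(v,w)$ and
\[
s=\log\ov{e^\sigma},\qquad \ell=\sigma-s,\qquad J=e^\ell,\qquad \zeta=\iz J,\qquad X=v\cdot\nh\sigma+\dvh v .
\]
Thus $\ov J=1$ and $J=1+\dz\zeta$. The continuity equation reads $\dt e^\sigma+e^\sigma X+\dz(e^\sigma w)=0$. Averaging it in $z$ gives the first identity below, and the other two follow:
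\begin{equation}\label{sl}
\begin{gathered}
\dt s=-\ov{JX},\qquad \dt\ell+w\dz\ell+\dz w=\ov{JX}-X,\\
\dt J+\dz(Jw)=J(\ov{JX}-X).
\end{gathered}
\end{equation}

The map $\Phi(x)=(x_h,z+\zeta)$ is a diffeomorphism of $\mathbb T^3$ with Jacobian $J$. Define
\[
\Omega=D(z+\zeta),\qquad V=v\circ\Phi^{-1},\qquad \omega=\Omega\circ\Phi^{-1}.
\]
Then $V$ is even and $\omega$ is odd in $z$. By \eqref{sl} and the chain rule,
\begin{gather}
\Omega=v\cdot\nh\zeta+\iz(J\,\ov{JX}-JX),\label{Omega}\\
D(f\circ\Phi)=(\dt f+V\cdot\nh f+\omega\dz f)\circ\Phi .\label{chain}
\end{gather}
The map $\Phi$ carries $e^\sigma dx$ to $e^sdx$, and $\ddt\int e^\sigma f\circ\Phi=\int e^\sigma D(f\circ\Phi)$. Hence $\dt e^s+\dvh(e^sV)+\dz(e^s\omega)=0$. Since $s$ does not depend on $z$, we obtain the \emph{slow system}
\begin{equation}\label{slow}
\begin{gathered}
\dt s+\ov V\cdot\nh s+\dvh\ov V=0,\qquad \omega=-\iz(\dvh V+V\cdot\nh s),\\
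\dt V+V\cdot\nh V+\omega\dz V+\nh s-\Delta V=F .
\end{gathered}
\end{equation}
This is \eqref{CPE} with the force $F$ given by
\begin{equation}\label{F}
\begin{aligned}
F\circ\Phi={}&2\nabla\zeta\cdot(\nabla\dz V)\circ\Phi+|\nabla\zeta|^2(\dz^2V)\circ\Phi\\
&+\Delta\zeta\,(\dz V)\circ\Phi-J^{-1}\nh\dz\zeta .
\end{aligned}
\end{equation}

The acoustic variables are
\begin{gather*}
a=\frac{J-1}{\eps},\qquad b=w-\Omega,\qquad \psi=\iz a=\frac\zeta\eps,\qquad \chi=\iz b,\\
\phi=\psi+\chi,\qquad r=\dz\phi=a+b .
\end{gather*}
Here $\psi,\chi$ are the odd and even parts of $\phi$, and $a,b$ are the even and odd parts of $r$. The definition of $\Omega$ and the last equation of \eqref{CF} give
\begin{equation}\label{ac}
D\zeta=-b,\qquad Db+\eps^{-2}\dz\log(1+\eps a)-\Delta b=H:=\Delta\Omega-D\Omega .
\end{equation}

Write $\delta s=s-\sigma_p$ and $\delta V=V-v_p$. By \eqref{data} and \eqref{Omega}, there is a constant $C_0$ independent of $\eps$ such that, at $t=0$,
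\begin{equation}\label{init}
\|\phi\|_{C^3}+\|S_K\phi\|_{C^3}\le C_0R,\qquad \|\delta s,\delta V\|_{C^3}\lesssim\eps R .
\end{equation}
Until section \ref{sec:summary} we assume that the solution exists on $[0,T_*]\subset[0,T]$ and satisfies there
\begin{equation}\tag{H}\label{H}
\begin{gathered}
\|r\|_\infty\le2C_0R,\qquad \|\phi\|_{C^{2+\theta}}\le L,\qquad \|s\|_{C^2}\le L,\\
\|\delta s\|_{C^{1+\theta}}+\|\delta V\|_{C^{2+\theta}}\le1 .
\end{gathered}
\end{equation}
These bounds give $\|\zeta\|_{C^{2+\theta}}\lesssim\eta$ and $\frac12\le J\le2$. By \eqref{slow}, they also give $\|\Omega,\dz\Omega\|_\infty\lesssim1$ and $\|\nabla\Omega\|_\infty\lesssim L$. Consequently
\begin{equation}\label{low}
\begin{gathered}
\|s,\ell,J\|_{C^1}+\|v\|_{C^2}+\|X\|_\infty\lesssim1,\\
\|w,\eps^{-1}\ell,\dt v\|_\infty\lesssim R,\qquad \|\nabla w,\eps^{-1}\nabla\ell\|_\infty\lesssim L .
\end{gathered}
\end{equation}

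\subsection{Estimates for the slow variables}

\begin{prop}\label{prop:slow}
Under \eqref{H}, $\|\delta s\|_{C^{1+\theta}}+\|\delta V\|_{C^{2+\theta}}+\|v-v_p\|_{C^2}\lesssim\eta$ on $[0,T_*]$.
\end{prop}

\begin{proof}
Subtracting \eqref{CPE} from \eqref{slow} gives
\begin{equation}\label{diff}
\begin{gathered}
\dt\delta s+\ov V\cdot\nh\delta s=-\ov{\delta V}\cdot\nh\sigma_p-\dvh\ov{\delta V},\qquad
\dt\delta V-\Delta\delta V=F-G,\\
G=V\cdot\nh\delta V+\omega\dz\delta V+\delta V\cdot\nh v_p+(\omega-w_p)\dz v_p+\nh\delta s,\\
\omega-w_p=-\iz(\dvh\delta V+\delta V\cdot\nh s)-(\iz v_p)\cdot\nh\delta s .
\end{gathered}
\end{equation}
By \eqref{H} and \eqref{F}, $\|F\|_{C^\theta}\lesssim\eta$ and $\|G\|_{C^\theta}\lesssim\|\delta s,\delta V\|_{C^{1+\theta}}$. Let
\[
Y(t)=\sup_{[0,t]}\big(\|\delta s\|_{C^{1+\theta}}+\|\delta V\|_{C^{2+\theta}}\big).
\]
The transport estimate and Duhamel's formula give
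\[
\|\delta s(t)\|_{C^{1+\theta}}+\|\delta V(t)\|_{C^\theta}\lesssim\eta+\int_0^tY .
\]
The Schauder estimate for the heat equation gives
\[
\|\delta V(t)\|_{C^{2+\theta}}\lesssim\eta+\sup_{[0,t]}\|\delta s,\delta V\|_{C^{1+\theta}} .
\]
Interpolating $C^{1+\theta}$ between $C^\theta$ and $C^{2+\theta}$, we obtain $Y(t)\lesssim\eta+\int_0^tY$. Hence $Y\lesssim\eta$. Finally,
\begin{equation}\label{back}
v-v_p=\delta V\circ\Phi+(v_p\circ\Phi-v_p),
\end{equation}
and the last term is $O(\eta)$ in $C^2$.
\end{proof}

\subsection{Higher order estimates}

The next bound is not uniform in $\eps$. What matters is that each derivative costs only a factor $K_0$.

\begin{prop}\label{prop:high}
Under \eqref{H}, $\|s,\ell,v,\eps w\|_{H^N}\lesssim K_0^{N+1}$ on $[0,T_*]$.
\end{prop}

\begin{proof}
In this proof $O(\cdot)$ refers to the $L^2$ norm. Put
\begin{gather*}
W=\eps w,\qquad D_0=\dt+w\dz,\qquad \Lambda=L^{1/2}\ge R,\qquad \nu=\frac{\Lambda}{K_0}+\frac1{\eps K_0^3},\\
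\fm=\min\{1,(\eps\lambda)^{-1}\},\qquad \fn=\min\{\lambda,(\eps\lambda)^{-1}\}.
\end{gather*}
Then $\nu\to0$ as $\eps\to0$. For $\lambda\ge K_0$,
\begin{equation}\label{nu}
\Lambda\le\nu\lambda,\qquad \Lambda^2\le\nu\lambda\fn,\qquad (\eps\lambda^2)^{-1}\le\nu\lambda,\qquad \eps\Lambda\le\nu,\qquad \eps\Lambda^2\le1 .
\end{equation}
Define
\begin{gather*}
e_\lambda=\|s_\lambda,\ell_\lambda,v_\lambda,W_\lambda\|,\qquad
d_\lambda=\lambda\|v_\lambda,W_\lambda\|+\fn\|\ell_\lambda\|+\fm\|\dz\ell_\lambda\|,\\
\mathcal E^2=\sum_{\lambda\ge1}\lambda^{2N}e_\lambda^2,\qquad \mathcal D^2=\sum_{\lambda\ge1}\lambda^{2N}d_\lambda^2 .
\end{gather*}
From now on $\lambda\ge K_0$. We write $\se$ and $\sd$ for any nonnegative quantities with $\sum\lambda^{2N}\se^2\lesssim\mathcal E^2$ and $\sum\lambda^{2N}\sd^2\lesssim\mathcal D^2$, and we put
\[
\mathcal Q_\lambda=\se^2+\se\sd+\nu\sd^2 .
\]
By \eqref{weights}, \eqref{prod} and \eqref{low},
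\begin{gather*}
|(s,\ell,J,v,W)|_\lambda+\lambda^{-1}|(\nabla\sigma,\nabla\ell,\nabla v,X)|_\lambda\lesssim\se,\\
\lambda|(v,W)|_\lambda+|\nabla(v,W)|_\lambda+\fm|\dz\ell|_\lambda\lesssim\sd .
\end{gather*}
Since $\ov J=1$, we have $\ov\ell=-\ov{e^\ell-1-\ell}$. So \eqref{weights} also gives
\begin{equation}\label{mean}
\fn\|\ov{\ell_\lambda}\|\lesssim\nu\sd .
\end{equation}
Next, \eqref{prod}, \eqref{comm}, \eqref{low} and \eqref{nu} give
\begin{equation}\label{nl}
\begin{gathered}
\|(U\cdot\nabla W)_\lambda\|+\|w\dz W_\lambda\|\lesssim\nu\lambda\sd,\qquad
\|(w\dz\ell)_\lambda\|\lesssim\frac{\Lambda}{\fm}\sd,\\
\|\mathcal C_\lambda\|\lesssim\frac{\Lambda^2}{\lambda\fm}\sd,\qquad\text{where }\ \mathcal C_\lambda:=w\dz\ell_\lambda-(w\dz\ell)_\lambda .
\end{gathered}
\end{equation}

\medskip
\noindent{\bf Step 1:} the basic energy.
By \eqref{comm}, $(JX)_\lambda=JX_\lambda+O(\se)$. Therefore \eqref{sl} and \eqref{CF} give
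\begin{align*}
\dt s_\lambda&=-\ov{JX_\lambda}+O(\se),\\
D_0\ell_\lambda+\eps^{-1}\dz W_\lambda&=\ov{JX_\lambda}-X_\lambda+\mathcal C_\lambda+O(\se),\\
D_0W_\lambda+\eps^{-1}\dz\ell_\lambda&=\Delta W_\lambda+O(\nu\lambda\sd).
\end{align*}
Multiply by $Js_\lambda$, $J\ell_\lambda$ and $JW_\lambda$, integrate, and add. The function $\dt J+\dz(Jw)$ is bounded, by \eqref{sl}. So the time derivatives and the vertical transport give $\frac12\ddt\int J(s_\lambda^2+\ell_\lambda^2+W_\lambda^2)$, up to an error $Ce_\lambda^2$. The viscous term is at most $-\frac12\|\nabla W_\lambda\|^2+Ce_\lambda d_\lambda$. The singular terms satisfy
\[
\Big|\eps^{-1}\int J\dz(\ell_\lambda W_\lambda)\Big|\lesssim\Lambda^2\|\ell_\lambda\|\|W_\lambda\|\lesssim\nu d_\lambda^2 .
\]
If $\eps\lambda\le1$, then $\|\mathcal C_\lambda\|\|\ell_\lambda\|\lesssim\Lambda^2(\lambda\fn)^{-1}\sd^2\le\nu\sd^2$. If $\eps\lambda>1$, this product is at most $C\eps\Lambda^2\sd e_\lambda\lesssim\sd\se$.

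Since $\ov J=1$, the terms containing $X_\lambda$ add up to
\begin{equation}\label{hor}
-\int J\sigma_\lambda X_\lambda+\int\ov{J\ell_\lambda}\;\ov{JX_\lambda}.
\end{equation}
By \eqref{comm}, $X_\lambda=v\cdot\nh\sigma_\lambda+\dvh v_\lambda+O(\se)$. An integration by parts bounds the first integral in \eqref{hor} by $C\mathcal Q_\lambda$. For the second, note that $\ov{J\nh\ell}=\nh\ov J=0$. Thus, by \eqref{comm},
\begin{gather*}
\nh\ov{J\ell_\lambda}=\ov{(J\nh\ell)_\lambda}+O(\se)=O(\se),\\
\ov{JX_\lambda}=\dvh\ov{J(v\sigma_\lambda+v_\lambda)}+O(\se).
\end{gather*}
Another integration by parts bounds the second integral by $C\se^2$. Hence
\begin{equation}\label{E1}
\frac12\ddt\int J(s_\lambda^2+\ell_\lambda^2+W_\lambda^2)+c\lambda^2\|W_\lambda\|^2\le C\mathcal Q_\lambda .
\end{equation}

\medskip
\noindent{\bf Step 2:} dissipation for the density.
Let $\mu$ be the Fourier multiplier $\min\{\lambda,|\xi_3|/(\eps\lambda)\}$, and let $\Gamma=-\eps\mu^2\iz$. On the block $\lambda$, the symbols satisfy
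\[
|\Gamma|\le\mu/\lambda\lesssim\fm,\qquad \mu\gtrsim\fm|\xi_3|,\qquad \mu\ge\fn\ \text{ if }\xi_3\ne0 .
\]
Together with \eqref{mean}, this gives
\begin{equation}\label{coer}
d_\lambda\lesssim\lambda\|v_\lambda,W_\lambda\|+\|\mu\ell_\lambda\|+\nu\sd .
\end{equation}
The operator $\Gamma$ annihilates functions independent of $z$. Therefore
\begin{align*}
\ddt\int W_\lambda\Gamma\ell_\lambda={}&-\|\mu\ell_\lambda\|^2+\|\mu W_\lambda\|^2+\int\big(\Delta W_\lambda-(U\cdot\nabla W)_\lambda\big)\Gamma\ell_\lambda\\
&-\int W_\lambda\,\Gamma(w\dz\ell+X)_\lambda .
\end{align*}
By \eqref{nl}, the first integral on the right is at most $C(\lambda\|W_\lambda\|+\nu\sd)\|\mu\ell_\lambda\|$. The second is at most $C\|W_\lambda\|(\Lambda\sd+\lambda\se)\lesssim\mathcal Q_\lambda$. Thus
\begin{equation}\label{E2}
\ddt\int W_\lambda\Gamma\ell_\lambda+\frac12\|\mu\ell_\lambda\|^2\le C\lambda^2\|W_\lambda\|^2+C\mathcal Q_\lambda .
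\end{equation}

\medskip
\noindent{\bf Step 3:} the horizontal velocity.
By \eqref{comm} with $f=\dz v$ and $g=w$,
\[
\|(w\dz v)_\lambda-w_\lambda\dz v\|\lesssim\big((\eps\lambda^2)^{-1}+\Lambda\big)\sd\lesssim\nu\lambda\sd .
\]
Hence
\begin{equation}\label{veq}
\dt v_\lambda-\Delta v_\lambda+w_\lambda\dz v=O(\lambda\se+\nu\lambda\sd).
\end{equation}
We claim that, for a suitable $g_\lambda$ with $\|g_\lambda-v_\lambda\|\lesssim\|\ell_\lambda\|$,
\begin{equation}\label{E3}
\frac12\ddt\|g_\lambda\|^2+c\lambda^2\|v_\lambda\|^2\le C\big(\lambda^2\|W_\lambda\|^2+\|\mu\ell_\lambda\|^2+\mathcal Q_\lambda\big).
\end{equation}
If $\eps\lambda^2\ge1$, take $g_\lambda=v_\lambda$. Test \eqref{veq} with $v_\lambda$ and use $\|w_\lambda\|\le\lambda^2\|W_\lambda\|$.

If $\eps\lambda^2<1$, then $\fm=1$, $\fn=\lambda$, and $\mu=\lambda$ for $\xi_3\neq0$. Put $q=\iz\ell_\lambda$ and $g_\lambda=v_\lambda-q\,\dz v$. By \eqref{sl} and \eqref{nl},
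\[
\dt q=-w_\lambda+O(\lambda\se+\nu\lambda\sd).
\]
So the singular term in \eqref{veq} cancels:
\[
\dt g_\lambda=\Delta v_\lambda-q\,\dz\dt v+O(\lambda\se+\nu\lambda\sd).
\]
Test this with $g_\lambda$. We have $\lambda\|g_\lambda\|+\|\nabla g_\lambda\|\lesssim d_\lambda$ and $\|\nabla(g_\lambda-v_\lambda)\|\lesssim\|\mu\ell_\lambda\|$. Also
\[
\Big|\int q\,\dz\dt v\cdot g_\lambda\Big|=\Big|\int\dt v\cdot\dz(qg_\lambda)\Big|\lesssim\Lambda\lambda^{-1}d_\lambda^2\le\nu d_\lambda^2 .
\]
Young's inequality now gives \eqref{E3}.

\medskip
\noindent{\bf Step 4:} summation.
Choose fixed constants $0<c_2\ll c_1\ll1$ and set
\[
E_\lambda=\frac12\int J(s_\lambda^2+\ell_\lambda^2+W_\lambda^2)+c_1\int W_\lambda\Gamma\ell_\lambda+\frac{c_2}2\|g_\lambda\|^2\simeq e_\lambda^2 .
\]
By \eqref{E1}, \eqref{coer}, \eqref{E2} and \eqref{E3}, $E_\lambda'+cd_\lambda^2\le C\mathcal Q_\lambda$. Integrate in time, multiply by $\lambda^{2N}$, and sum over $\lambda\ge K_0$. By \eqref{low}, the blocks $\lambda<K_0$ contribute at most $CK_0^{2N+2}$ to $\mathcal E^2+\mathcal D^2$. Also $\mathcal E(0)\lesssim1$. Therefore
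\[
\mathcal E^2(t)+\int_0^t\mathcal D^2\lesssim K_0^{2N+2}+\int_0^t(\mathcal E^2+\mathcal E\mathcal D+\nu\mathcal D^2).
\]
Since $\nu\to0$, Young's and Gr\"onwall's inequalities finish the proof.
\end{proof}

Let $f$ be any of $\delta s$, $v-v_p$, $\zeta$, $\psi$, $\chi$, $a^2$, $ab$, $b^2$. Proposition \ref{prop:high}, \eqref{Omega} and the tame product and composition estimates give $\|f\|_{H^{N-1}}\lesssim\eps^{-2}K_0^N$. Since $\theta N\ge10$, it follows that
\begin{equation}\label{loc}
\|(1-S_K)f\|_{C^3}\lesssim K^{6-N}\eps^{-2}K_0^N\le\eps^5 .
\end{equation}
By Bernstein's inequality, $\|f\|_{C^{k+j}}\lesssim K^j\|f\|_{C^k}+\eps^5$ for $k+j\le3$. With Proposition \ref{prop:slow}, this gives
\begin{equation}\label{C3}
\|s\|_{C^2}+\|v,\zeta\|_{C^3}\lesssim1+K\eta,\qquad \|s\|_{C^3}\lesssim1+K^2\eta .
\end{equation}

The chain rule and \eqref{F} then bound $\|V\|_{C^3}$ and $\|F\|_{C^1}$ by $C(1+K\eta)$. By \eqref{slow}, the same bound holds for $\|\omega,\dt V,\dt s\|_{C^1}$, and hence for $\|\dt\omega\|_\infty$. Moreover $\|\omega\|_{C^2}\lesssim1+K^2\eta$. Using \eqref{chain} and \eqref{param}, we conclude that
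\begin{equation}\label{Hbound}
\|\nabla\Omega,D\Omega\|_\infty\lesssim1+K\eta,\qquad \|H\|_\infty\lesssim1+K^2\eta\lesssim\eps^\theta R^2 .
\end{equation}

\subsection{Estimates for the vertical velocity and the density}

The following lemma bounds the slope of an approximate solution of a viscous Hamilton--Jacobi equation. The error is measured only in $L^\infty$, and it does not accumulate in time.

\begin{lem}\label{lem:HJ}
Let $u$ be $C^1$ in time and smooth in space on $[0,T]\times\mathbb T^3$. Let $\varrho,\mathfrak r,M>0$, and let $n\geq0$ be an integer. Suppose that
\[
\big|\dt u-\tfrac12\Delta u+\tfrac14(\dz u)^2-k(t,x_h)\big|\le\mathfrak r^2,\qquad |\dz^2u|\le M,
\]
where $k$ is continuous in time and smooth in $x_h$. Suppose also that $\|u(0)-u_0\|_\infty\le2^{-n}\mathfrak r$ for some smooth periodic $u_0$ with $\dz^2u_0\le\varrho$. Then
\[
\|\dz u(t)\|_\infty\le\varrho(t)+4(n+1)\mathfrak r+2^{-n}M,\qquad \varrho(t):=\frac1{\varrho^{-1}+t/2}.
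\]
\end{lem}

\begin{proof}
Subtracting the solution of a horizontal heat equation with source $k$ and zero data, we may assume that $k=0$.

Let $u^\flat$ solve $\dt u^\flat-\frac12\Delta u^\flat+\frac14(\dz u^\flat)^2=0$ with smooth data at time $t_0$. It is globally smooth, because $\dz u^\flat$ obeys the maximum principle. By comparison,
\[
\|(u-u^\flat)(t)\|_\infty\le\|(u-u^\flat)(t_0)\|_\infty+\mathfrak r^2(t-t_0).
\]
The function $q=\dz^2u^\flat$ satisfies $\dt q-\frac12\Delta q+\frac12\dz u^\flat\,\dz q+\frac12q^2=0$. Hence $q\le2/(t-t_0)$. If $t_0=0$ and $u^\flat(0)=u_0$, then $q\le\varrho(t)$.

Fix $t$ and $y\ge2^{-n}$, and put $\tau=y/\mathfrak r$. If $t\le\tau$, compare $u$ with the solution starting from $u_0$ at time $0$. If $t>\tau$, compare it with the solution starting from $u(t-\tau)$ at time $t-\tau$. In both cases we obtain, at time $t$ and for all $x_h$ and $z$,
\begin{equation}\label{second}
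u(z+y)-2u(z)+u(z-y)\le\varrho(t)y^2+8\mathfrak ry .
\end{equation}

Let $\mathsf D_y=(u(z+y)-u(z))/y$. Applying \eqref{second} at $z+y$ gives
\[
\mathsf D_{2y}-\mathsf D_y\le\tfrac12\varrho(t)y+4\mathfrak r .
\]
By periodicity $\mathsf D_2=0$. Summing over $y=1,\frac12,\dots,2^{-n}$ gives $\mathsf D_{2^{-n}}\ge-\varrho(t)-4(n+1)\mathfrak r$. Since $|\dz u-\mathsf D_{2^{-n}}|\le2^{-n}M$, this is the lower bound for $\dz u$. Backward differences give the upper bound in the same way.
\end{proof}

\begin{prop}\label{prop:acoustic}
Under \eqref{H}, on $[0,T_*]$,
\[
\|\phi\|_{C^{2+\theta}}\lesssim\eps^{\theta/2}L,\qquad
\|r(t)\|_\infty\le\frac{1}{(C_0R)^{-1}+(t-\eps)_+/2}+C\eps^{\theta/3}R .
\]
\end{prop}

\begin{proof}
Here $O(\cdot)$ refers to the $L^\infty$ norm.

\medskip
\noindent{\bf Step 1:} the equation for the potential.
By \eqref{H} and interpolation, $\|\phi\|_\infty\lesssim R$ and $\|\nabla\phi\|_\infty\lesssim(RL)^{1/2}\lesssim\eps^\theta R^2$. The first equation in \eqref{ac} gives
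\begin{equation}\label{psi}
\dt\psi+\eps^{-1}\dz\chi+ab=-v\cdot\nh\psi-\Omega a=O(\eps^\theta R^2).
\end{equation}
Apply $\iz$ to the second equation in \eqref{ac}. Integration by parts in $z$ shows that
\[
\iz(v\cdot\nh b)=O(\|\nabla\chi\|_\infty),\qquad \iz(\Omega\dz b)=O(R).
\]
Also $\eps^{-2}\log(1+\eps a)=\eps^{-1}a-\frac12a^2+O(\eps R^3)$. With \eqref{Hbound} and \eqref{param}, we obtain
\begin{equation}\label{chi}
\dt\chi+\eps^{-1}\dz\psi-\Delta\chi+\tfrac12\widetilde{(b^2-a^2)}=O(\eps^\theta R^2).
\end{equation}
Write $\check f(z)=f(-z)$. Then $\chi=\frac12(\phi+\check\phi)$, $\check r=a-b$, and
\[
ab+\tfrac12(b^2-a^2)=\tfrac14r^2-\tfrac14\check r^2-\tfrac12r\check r .
\]
Define
\begin{gather*}
\varphi(t,x_h,z)=(S_K\phi)(t,x_h,z+t/\eps),\qquad p=\dz\varphi,\\
(\mathcal T_tf)(x_h,z)=f(x_h,-z-2t/\eps).
\end{gather*}
Add \eqref{psi} and \eqref{chi}, apply $S_K$, and use \eqref{loc} in the quadratic terms. This gives
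\begin{equation}\label{filtered}
\dt\varphi-\tfrac12\Delta\varphi+\tfrac14p^2=\mathcal T_t\big(\tfrac12\Delta\varphi+\tfrac14p^2\big)+\tfrac12p\,\mathcal T_tp+k_0(t,x_h)+O(\eps^\theta R^2),
\end{equation}
with $k_0=O(R^2)$. In particular $\dt\varphi=O(L)$. Since $\varphi$ has frequencies at most $2K$, Bernstein's inequality gives
\begin{equation}\label{slowvar}
\|\varphi(t)-\varphi(\tau)\|_{C^j}\lesssim K^j\eta\qquad\text{for }|t-\tau|\le\eps,\quad j=0,1,2 .
\end{equation}
For $t\le\eps$ the proposition follows from \eqref{init}, \eqref{slowvar}, \eqref{loc} and \eqref{param}. Indeed, $\|\varphi(t)\|_{C^2}\lesssim R^2$, so $\|\varphi(t)\|_{C^{2+\theta}}\lesssim K^\theta R^2\le\eps^{\theta/2}L$.

\medskip
\noindent{\bf Step 2:} averaging.
For $t\ge\eps$, put $u(t)=\eps^{-1}\int_{t-\eps}^t\varphi(\tau)\,d\tau$. For a fixed function $f$ we have $\eps^{-1}\int_{t-\eps}^t\mathcal T_\tau f\,d\tau=\ov f$. Average \eqref{filtered} over $[t-\eps,t]$. In the quadratic terms and in $\mathcal T_\tau\Delta\varphi$, replace $\varphi(\tau)$ by $u(t)$. By \eqref{slowvar} and \eqref{param}, this costs $O(K^2\eta+RK\eta)=O(\eps^\theta R^2)$. Since $\ov u=0$, we arrive at
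\begin{equation}\label{HJ}
\dt u-\tfrac12\Delta u+\tfrac14(\dz u)^2=k(t,x_h)+O(\eps^\theta R^2),\qquad k=\tfrac14\ov{(\dz u)^2}.
\end{equation}
Here $k$ is identified, up to the stated error, by taking the vertical mean.

\medskip
\noindent{\bf Step 3:} the two bounds.
By \eqref{HJ}, $\dt u-\frac12\Delta u=O(R^2)$. By \eqref{init} and \eqref{slowvar}, $\|u(\eps)\|_{C^2}\lesssim R^2$. The heat estimate on dyadic blocks gives $\lambda^2\|u_\lambda(t)\|_\infty\lesssim R^2$. By \eqref{slowvar}, the same bound holds for $\varphi$. Using \eqref{loc}, we get
\[
\|\phi\|_{C^{2+\theta}}\lesssim K^\theta R^2\le\eps^{\theta/2}L .
\]

Now apply Lemma \ref{lem:HJ} on $[\eps,T_*]$, with
\[
u_0=\varphi(0),\qquad \varrho=C_0R,\qquad \mathfrak r=C\eps^{\theta/2}R,\qquad M=CL,\qquad 2^{-n}\simeq\eps^{1/2}.
\]
The hypothesis on $u_0$ holds because $\|u(\eps)-u_0\|_\infty\lesssim\eps L\le\eps^{1/2+\theta}R$. The two error terms in the lemma are at most $C\eps^{\theta/2}R|\log\eps|$ and $C\eps^\theta R$. Finally, $\|r\|_\infty\le\|\dz u\|_\infty+CK\eta+C\eps^5$.
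\end{proof}

\subsection{Summary of the uniform estimates}\label{sec:summary}

By \eqref{init}, the inequalities in \eqref{H} are strict at $t=0$. The norms in \eqref{H} are continuous in time. Suppose that \eqref{H} holds on $[0,T_*]$. Proposition \ref{prop:acoustic} improves its first two bounds, \eqref{C3} improves the third, and Proposition \ref{prop:slow} improves the fourth. Each improvement is strict for $\eps\le\eps_0$, where $\eps_0$ does not depend on $T_*$. Proposition \ref{prop:high} prevents blow-up of the $H^N$ norm while \eqref{H} holds. By continuity, the solution exists on $[0,T]$ and all the estimates of this section hold there.

\section{Convergence to the compressible primitive equations}\label{sec:conv}

We have $\sigma-\sigma_p=\delta s+\ell$. Proposition \ref{prop:slow} and \eqref{low} therefore give
\[
\|\sigma-\sigma_p,\eps w\|_{C^1}+\|v-v_p\|_{C^2}\lesssim\eta .
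\]
By \eqref{ac},
\[
w-w_p=-\dt\zeta-v\cdot\nh\zeta-\eps wa+(\omega-w_p)\circ\Phi+(w_p\circ\Phi-w_p).
\]
By \eqref{H}, \eqref{diff} and Proposition \ref{prop:slow}, every term on the right except $\dt\zeta$ is $O(\eta)$ in $L^\infty$. The same is true of $\zeta$. Integrating in time gives the remaining part of \eqref{C1rate}, since $\eta\le\eps^{2\alpha-1-\kappa}$.

Finally, $\|\eps^{-1}\widetilde\sigma,w\|_\infty\lesssim1+\|r\|_\infty$. So \eqref{decay} follows from Proposition \ref{prop:acoustic}. Theorem \ref{thm:main} is proved.

\section{The rates of convergence and their optimality}\label{sec:rates}

\subsection{An additional bound for the acoustic waves}

\begin{prop}\label{prop:energy}
In the setting of Theorem \ref{thm:main},
\[
\sup_{[0,T]}\|a,b\|^2+\int_0^T\|\nabla\psi\|^2\,dt\lesssim\eps^{2\alpha-2}.
\]
\end{prop}

\begin{proof}
First note that $1+K\eta\lesssim\eps^{\alpha-1}$. For $\alpha<1$ this is in \eqref{param}. For $\alpha=1$ we have $K\eta=\eps^{1/2}R^2\le1$.

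Differentiating $D(z+\zeta)=\Omega$ in $z$ gives
\[
DJ+J\dz b=-\eps\,(a\,\dz\Omega+\dz v\cdot\nh\psi).
\]
Let
\[
f=\tfrac12b^2+\eps^{-2}(\ell-1+e^{-\ell}),\qquad \mathcal H=\int Jf\simeq\|a,b\|^2 .
\]
By the last identity and \eqref{ac}, we have pointwise
\[
J\,Df=Jb\,(\Delta b+H)-\eps^{-1}\dz(ab)+O(|a||\nabla\psi|).
\]
The function $\dt J+\operatorname{div}(JU)=-J\,Ds$ is bounded, and so is $\nabla J$. Integrate by parts in the terms $Jb\Delta b$ and $Jb\Delta\Omega$, and use \eqref{Hbound}. This gives
\begin{equation}\label{en}
\mathcal H'+\tfrac14\|\nabla b\|^2\lesssim\mathcal H+\mathcal H^{1/2}\|\nabla\psi\|+\eps^{2\alpha-2}.
\end{equation}

To control $\nabla\psi$, let $I=\eps\int\nabla S_K\psi\cdot\nabla\iz S_K\chi$. Then $|I|\lesssim\eps RL\le K\eta$. By \eqref{psi} and \eqref{chi}, both $\dt\psi+\eps^{-1}\dz\chi$ and $\dt\chi+\eps^{-1}\dz\psi$ are $O(L)$ in $L^\infty$. Bernstein's inequality then gives
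\[
I'+\|\nabla S_K\psi\|^2\le\|\nabla S_K\chi\|^2+CK\eta\,\|\nabla S_K\psi,\nabla S_K\chi\| .
\]
Since $\|\nabla\chi\|\lesssim\|\nabla b\|$, this and \eqref{loc} imply
\[
\int_0^t\|\nabla\psi\|^2\lesssim\int_0^t\|\nabla b\|^2+\eps^{2\alpha-2}.
\]
Also $\mathcal H(0)\lesssim\eps^{2\alpha-2}$. Integrate \eqref{en} and insert the last bound. Young's and Gr\"onwall's inequalities give the result.
\end{proof}

\subsection{Convergence rates in $L^2$}\label{sec:L2}

The identities \eqref{slow}, \eqref{F} and \eqref{diff} hold in both parts of Theorem \ref{thm:rate}. In both parts, $s$, $V$, $\sigma_p$ and $v_p$ are uniformly Lipschitz, and $\nabla^2v_p$ is bounded in $L^3$. For part (ii) this follows from the bounds recalled after \eqref{LTE}. Those bounds also keep $J$ away from zero and $\zeta$ bounded in $H^4\subset C^2$.

Test the evolution equations in \eqref{diff} with $\delta s$ and $\delta V$. Integrate by parts horizontally in all terms containing $\nh\delta s$. The only resulting term with second derivatives of $v_p$ is bounded by $C\|\delta s\|\,\|\nabla^2v_p\|_{L^3}\|\delta V\|_{L^6}$. Therefore
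\[
\frac12\ddt\|\delta s,\delta V\|^2+\|\nabla\delta V\|^2\lesssim\|\delta s\|^2+\big(\|\delta s,\delta V\|+\|F\|_{H^{-1}}\big)\|\delta V\|_{H^1}.
\]
Gr\"onwall's inequality gives, on the relevant time interval,
\begin{equation}\label{stab}
\|\delta s,\delta V\|_{L^\infty_tL^2}+\|\delta V\|_{L^2_tH^1}\lesssim\|\delta s(0),\delta V(0)\|+\|F\|_{L^2_tH^{-1}} .
\end{equation}

\medskip
\noindent{\bf Part (i).}
For a test function $g$, write $\int F\cdot g=\int J\,(F\circ\Phi)\cdot(g\circ\Phi)$. Integrate by parts in the last two terms of \eqref{F}. Since $\nabla J$ and $\nabla^2V$ are bounded, this gives $\|F\|_{H^{-1}}\lesssim\|\nabla\zeta\|=\eps\|\nabla\psi\|$. By Proposition \ref{prop:energy} and \eqref{data}, the right side of \eqref{stab} is $O(\eps^\alpha)$.

Now use \eqref{back}, $\sigma-\sigma_p=\delta s+\ell$ and $w=b+\Omega$, together with
\[
\|\ell\|+\|v_p\circ\Phi-v_p\|\lesssim\eps\|a\|,\qquad \|v_p\circ\Phi-v_p\|_{H^1}\lesssim\eps\|\nabla\psi\| .
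\]
Proposition \ref{prop:energy} then proves (i).

\medskip
\noindent{\bf Part (ii).}
The bound on \eqref{LTE} shows that $\dz J=J\dz\sigma$ is $O(\eps)$ in $H^2$. Hence $\|\ell,\zeta\|_{H^2}\lesssim\eps$. Since $v$ is bounded in $H^3$, $V$ is bounded in $W^{1,\infty}\cap W^{2,6}$. So \eqref{F} gives
\[
\|F\|\lesssim\|\nabla\zeta\|_{L^3}\|\nabla^2V\|_{L^6}+\|\nabla^2\zeta\|\lesssim\eps .
\]
Also
\[
\|v_p\circ\Phi-v_p\|_{H^1}\lesssim\|\zeta\|_{H^1}+\|\zeta\|_\infty\|\nabla^2v_p\|\lesssim\eps .
\]
Thus (ii) follows from \eqref{stab} and \eqref{back}. \qed

\subsection{Optimality of the threshold}\label{sec:sharp}

We prove Theorem \ref{thm:sharp}. In this section all constants are absolute, and $\psi,\chi,\phi$ are defined afresh.

By uniqueness the solution does not depend on $x_h$, and $v=0$. Write $\rho=e^\sigma=1+\eps a$. Conservation of mass gives $\ov a=0$. Let $\mathfrak l$ be the supremum in the theorem. We may assume that $\mathfrak l$ is smaller than a fixed absolute constant, since otherwise there is nothing to prove.

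Put $Z^2=\ov{a^2+w^2}$. Each of $a$ and $w$ vanishes somewhere, and $\|f\|_\infty^3\le3\int_{-1}^1f^2|\dz f|\,dz$ for such a function. Hence
\[
\eps\|a,w\|_\infty\lesssim\mathfrak l,\qquad \|\dz a,\dz w\|_\infty\lesssim\mathfrak l/\eps,\qquad \eps\|a,w\|_\infty^3\lesssim\mathfrak lZ^2 .
\]
Let $\mathcal R$ denote any quantity bounded by $C(\mathfrak lZ^2+\mathfrak l/\eps)$.

The equation for $w$ has the two forms
\begin{align*}
\dt w+\dz\big(\tfrac12w^2+\eps^{-2}\log\rho\big)&=\dz^2w,\\
\dt(\rho w)+\dz\big(\rho w^2+\eps^{-1}a\big)&=\rho\,\dz^2w .
\end{align*}
We take their average, which makes the two acoustic waves decouple at quadratic order. Put
\[
m=\tfrac12(1+\rho)w,\qquad \psi=\iz a,\qquad \chi=\iz m,\qquad \phi=\psi+\chi .
\]
An integration by parts shows that $\iz\big((1+\rho)\dz^2w\big)=\mathcal R$. So the continuity equation and the averaged equation give
\begin{equation}\label{half}
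\dt\psi+\eps^{-1}m+\tfrac12aw=0,\qquad
\dt\chi+\eps^{-1}a+\widetilde{\big(\tfrac34w^2-\tfrac14a^2\big)}=\mathcal R .
\end{equation}

At a maximum point of $\phi$ we have $a+m=0$, so $w=-a+O(\eps|aw|)$. At such a point $\frac12aw+\frac34w^2-\frac14a^2=\mathcal R$. The function $\max_z\phi$ is Lipschitz in time. Adding the equations in \eqref{half}, we find that for almost every $t$
\[
\ddt\max_z\phi=\tfrac34\ov{w^2}-\tfrac14\ov{a^2}+\mathcal R .
\]
Again by \eqref{half},
\[
\ddt\,\eps\,\ov{\psi m}=\eps\,\ov{m\,\dt\psi}-\eps\,\ov{a\,\dt\chi}=\ov{a^2}-\ov{w^2}+\mathcal R .
\]
Thus $Y=\max_z\phi+\frac\eps2\ov{\psi m}$ satisfies $Y'=\frac14Z^2+\mathcal R$. Moreover $|Y|\lesssim Z$ and $Y(0)=R/\pi$. Since $\mathfrak l$ is small, there are absolute constants $c_1,C_1>0$ such that
\[
Y'\ge c_1Y^2-C_1\mathfrak l/\eps .
\]

Suppose that $C_1\mathfrak l/\eps\le\frac12c_1(R/\pi)^2$. Then $Y$ increases and $Y'\ge\frac12c_1Y^2$, so $Y$ blows up no later than $t=2\pi/(c_1R)$. With $C_*=2\pi/c_1$, this contradicts smoothness on $[0,C_*/R]$. Therefore $\mathfrak l\gtrsim\eps R^2$. \qed

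\end{document}
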